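# Exact spin-wave dispersion and Andreev-Bashkin drag at the miscibility threshold of one-dimensional Bose mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spin dynamics of a balanced one-dimensional Bose mixture with repulsive contact interactions close to phase separation, at every value of the coupling $\gamma$. Taking the thermodynamic limit first, we prove that on the scale of the spin healing length the low-frequency response reduces to one undamped mode. Its dispersion and its share of the f-sum rule are explicit functions of the Lieb-Liniger energy $e(\gamma)$. The resulting Andreev-Bashkin drag is $4\rho_D/\rho=1-2e/\gamma+e'$, and the spin-wave velocity is $\sqrt{e'(2e/\gamma-e')}$ times its mean-field value. The proof assumes neither hydrodynamics nor a single-mode approximation.

When two superfluids interact, each carries along part of the flow of the other [1]. This Andreev-Bashkin drag slows down spin sound and removes weight from its contribution to the f-sum rule [2-4]. The effect is small in dilute three-dimensional gases, but it can be large in one dimension (1D).

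Parisi, Astrakharchik and Giorgini [5] showed this by quantum Monte Carlo (QMC) simulations at selected couplings, and matrix-product calculations have since addressed the same model [6]. Analytic results cover weak coupling [7], the spin-chain regime of strong coupling [8] and the integrable lines. At the SU(2) point the Bethe ansatz gives the magnon mass [9], which Ristivojevic expressed through the equation of state [10]. Utesov, Baglay and Andreev [11] related the drag to the magnon mass for mixtures with a condensate. Effective Lagrangians for the 1D ferromagnet [12] suggest a Bogoliubov-like spectrum nearby. Rigorous derivations of such spectra, as in Ref. [13], rely on weak interactions or diluteness.

Here we derive the spin spectrum from the microscopic Hamiltonian along the whole miscibility boundary. This includes intermediate coupling, where the gas is strongly correlated and the mixture is not integrable. The complete proof is in the Supplemental Material.

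We consider $N$ bosons of mass $m$ on a ring of length $L$, with $n=N/L$ and $\rho=mn$. The species are labelled by colours $\sigma_i=\pm1$ with $\sum_i\sigma_i=0$, and

$$H=-\frac{\hbar^2}{2m}\sum_i\partial_i^2+\sum_{i<j}\Big(\frac{g+\tilde g}{2}+\frac{g-\tilde g}{2}\sigma_i\sigma_j\Big)\delta(x_i-x_j).\tag{1}$$

Let $\gamma=mg/\hbar^2n$, and let $\hbar^2n^2e(\gamma)/2m$ be the Lieb-Liniger (LL) energy per particle [14]. Its derivative $e'$ is the local pair correlation [15]. Define

$$Z=\frac{2e(\gamma)}{\gamma}-e'(\gamma),\qquad \lambda=\frac{n(g-\tilde g)}4,\qquad \xi=\frac{\hbar}{\sqrt{2m\lambda}},\qquad\epsilon_q=\frac{\hbar^2q^2}{2m}.$$

Let $S_s(q,\omega)$ be the ground-state dynamic structure factor of $\sum_i\sigma_ie^{-iqx_i}$. By the f-sum rule, $\mathsf m_q(d\omega)=\hbar\omega S_s(q,\omega)\,d\omega/N\epsilon_q$ is a probability measure.

**Theorem.** *Fix $0<\gamma<\infty$ and put $\varpi_k=\sqrt{Zk^2(Zk^2+4e')}$. For every continuous, compactly supported function $F$ on $\mathbb R\times[0,\infty]$,*

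$$\lim_{\tilde g\uparrow g}\limsup_{N\to\infty}\Big|\frac{2\pi\xi}{L}\sum_{q\ne0}\int F\Big(q\xi,\frac{\hbar\omega}{\lambda}\Big)\mathsf m_q(d\omega)-\int dk\,\big[ZF(k,\varpi_k)+(1-Z)F(k,\infty)\big]\Big|=0 .$$

Thus a fraction $Z$ of the sum rule lies on a sharp line,

$$\hbar\omega_q=\sqrt{Z\epsilon_q\,\big[Z\epsilon_q+n(g-\tilde g)\,e'(\gamma)\big]},\tag{2}$$

and the rest lies at energies much larger than $\lambda$. The linear response at times of order $\hbar/\lambda$ is an integral of $\sin(\omega t)/\omega$ against $\mathsf m_q$. Spin wave packets therefore propagate on this time scale without damping, with dispersion (2).

*Superfluid drag:* The spin-wave share of the f-sum rule is $1-4\rho_D/\rho$ [2,5]. With this definition, the theorem gives at threshold

$$\frac{4\rho_D}{\rho}=1-\frac{2e(\gamma)}\gamma+e'(\gamma).\tag{3}$$

By the formula of Ref. [10], $Z$ equals $m/m^*$, where $m^*$ is the magnon mass.

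For $\gamma\ll1$, Eq. (3) gives the Bogoliubov value $\rho_D/\rho=\sqrt\gamma/6\pi$. For $\gamma\gg1$, the expansion $e\simeq\pi^2\gamma^2/[3(\gamma+2)^2]$ gives $Z\simeq2\pi^2\gamma^2/[3(\gamma+2)^3]$. At $\gamma=20$ this means $4\rho_D/\rho\simeq0.75$, while Ref. [5] reports about $0.7$ near the threshold.

The winding-number definition used in QMC can also be evaluated exactly at $\tilde g=g$. For every even $N$,

$$1-\frac{4\rho_D}\rho=\frac N{N-1}\,\frac{2p_N}{gn^2},\tag{4}$$

where $p_N$ is the pressure of the finite LL ring. As $N\to\infty$, this agrees with Eq. (3).

*Velocity of spin waves:* The slope of Eq. (2) at small $q$ is given by

$$v_s^2=\frac{n(g-\tilde g)}{2m}\;e'(\gamma)\Big[\frac{2e(\gamma)}\gamma-e'(\gamma)\Big].\tag{5}$$

The limiting response function has the static long-wavelength value $\chi=2/[(g-\tilde g)e']$. The hydrodynamic relation $v_s^2=(\rho-4\rho_D)/m^2\chi$ is therefore a consequence of the theorem.

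The order of limits matters for the scope of these statements. We take $N\to\infty$, then $\tilde g\uparrow g$ at fixed $q\xi$ and $\hbar\omega/\lambda$, and only then small frequency and wave number. We do not prove that $q\to0$ can be taken first.

In conclusion, the LL equation of state fixes the dispersion, velocity and drag at the miscibility threshold for every coupling. These formulas replace the numerical determination of Ref. [5] in the region where it finds the largest drag, and they contain no adjustable parameter.

# Supplemental Material

The proof shows that the magnetization and the relative phase obey closed linear equations. Its main ingredient is a localized form of the Dunkl operator of the delta gas [16], which relates spin currents to the pressure. The exchange and local-equilibrium estimates adapt ideas from stochastic particle systems [18].

From the LL solution we use one fact [14]: the zero-temperature pressure $p(\mu,c)$ is smooth for positive chemical potential $\mu$ and coupling $c$.

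## I. Notation and local bounds

Set $\hbar=2m=n=1$, so that $L=N$ and $\lambda=\xi^{-2}$. Put $c=(g+\tilde g)/4$, $\delta_{ij}=\delta(x_i-x_j)$ and $\delta_i=\sum_{j\ne i}\delta_{ij}$. Then

$$H=H_0+V,\qquad H_0=\sum_i(-\partial_i^2+c\,\delta_i),\qquad V=\lambda\sum_{i\ne j}\delta_{ij}\sigma_i\sigma_j .$$

Below, $e,e',Z$ are evaluated at $c$, which tends to $\gamma$. Let $\Psi_0$ and $E_0$ be the scalar ground state and energy of $H_0$. We take $\xi$ large, and then $N$ so large that $L>\xi^3$ and $E_0/N\le e+\xi^{-3}$. Constants are independent of $\xi$ and $N$.

A wave function is a real vector in colour space at each $x$, with pointwise product $(\cdot,\cdot)$ and norm $|\cdot|$. The operator $P_{ij}$ exchanges two colours, and $\Pi_{ij}=(1-P_{ij})/2$. We write $f_i=f(x_i)$, $n[f]=\sum_if_i$ and $\sigma[f]=\sum_if_i\sigma_i$.

Let $\Psi>0$ be the normalized bosonic ground state, $E$ its energy, and $\mathbb E$ the expectation in $\Psi^2$. The form $\Omega=H-E$ is nonnegative on all wave functions, symmetric or not:

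$$\Omega[U]=\Omega(U,U)=\sum_i\|\mathsf d_iU\|^2,\qquad \mathsf d_iU=\Psi\,\partial_i(U/\Psi).$$

Put $\|U\|_+^2=\|U\|^2+\Omega[U]$ and $\mathsf L=\xi^2\Psi^{-1}\Omega\Psi$. The semigroup $e^{-t\mathsf L}$ is Markovian.

A *test state* is $\Phi=G\Psi$, where $G(x,\sigma)$ is Bose symmetric, $|G|\le1$ and $|\mathsf LG|\le1$. All estimates are uniform over test states, which include $\Psi$. For Lipschitz $K(x,\sigma)$, the localization identity gives

$$\Omega[KU]=\Omega(K^2U,U)+\big\||\nabla K|U\big\|^2,\qquad \Omega[K\Phi]\le\mathbb E(\lambda K^2+|\nabla K|^2).\tag{S1}$$

**Lemma 1.** *For every $U$,*

$$\|\partial_iU\|^2+\langle U,\delta_iU\rangle\le C\|U\|_+^2.\tag{S2}$$

*Every moment of $W_y=\sum_je^{-|x_j-y|}+\exp(\min_j|x_j-y|)$ is bounded.*

*Proof.* Adding particle $i$ in a constant orbital to the ground state of the others costs at most $g$. Hence $-\partial_i^2+\tilde g\delta_i\le\Omega+g$, which gives (S2).

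In $I=[0,1]$, any $k\ge2$ particles have Neumann energy at least $k^2/C$. Indeed, if $I$ is cut into $\lfloor k/2\rfloor$ equal cells, at least $k/4$ disjoint pairs share a cell, and each pair costs at least $k/C$.

Let $N_I$ count the particles in $I$, and let $\mathcal N=\sum_je^{-|x_j|}$. Apply (S1) and (S2) with $K=e^{-\mathrm{dist}(x_i,I)/2}\mathcal N^t$, and sum over $i$. By Minkowski's inequality and translation invariance,

$$\mathbb EN_I^{2t+2}\le C_t(1+\mathbb E\mathcal N^{2t+1})\le C_t'(1+\mathbb EN_I^{2t+1}).$$

This bounds all moments of $N_I$ and $\mathcal N$.

Next let $r=\min_j|x_j|$ and $K=(e^{tr}-e^{tr_0})_+$. Then $K\Psi$ is a trial state on a ring of length $L-2r_0$. By scaling, that ring has energy at least $EL/(L-2r_0)$. Thus

$$2r_0(E/L)\,\mathbb EK^2\le\mathbb E|\nabla K|^2\le2t^2(\mathbb EK^2+e^{2tr_0}).$$

Since $E/L$ is bounded below by a positive constant, the choice $r_0=2t^2L/E$ bounds $\mathbb Ee^{2tr}$. ∎

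We write $A\lesssim B$ if $|A|\le C_\eta\xi^\eta B$ for every $\eta>0$.

Call a configuration *good* if $W_y\le\xi^\eta$ for all integers $|y|\le\xi^2$. In that region, a good configuration has at most $C\xi^\eta$ particles per unit length, and every gap $d$ obeys $e^{d/2}\le2\xi^\eta$.

Since $|\nabla W_y|\le W_y$, we can use any power of $W_y$ as a weight in (S1) and (S2). Bad configurations therefore contribute less than any inverse power of $\xi$. This remains true with a factor $\delta_i$ or $|\partial_i\Phi|^2/|\Psi|^2$, multiplied by any power of local particle numbers. We discard these configurations when estimating integrals.

For $Y_i\ge0$ define

$$\mathrm{Av}\,Y_i=\sup_I\ \xi^{-1}\,\mathbb E\sum_{x_i\in I}Y_i,$$

where $I\subset[-\xi^2/2,\xi^2/2]$ has length $\xi$. The *rms* of $Y_i$ means $(\mathrm{Av}\,|Y_i|^2)^{1/2}$. Finally, put

$$\psi=|\Psi|,\quad u=\Psi/\psi,\quad\tilde u=\Phi/\psi,\quad w_i=\partial_i\ln\psi,\quad Q_i=1+w_i^2+\delta_i,$$

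$$\theta_i=|\partial_iu|+|\partial_i\tilde u|,\qquad\theta^2=\xi^{-3}+(\langle H_0\rangle-E_0)/N .$$

We have $\langle H_0\rangle-E_0=\sum_i\|\Psi_0\partial_i(\Psi/\Psi_0)\|^2$ and $\mathbb E|\nabla G|^2\le\lambda$. Hence

$$\mathrm{Av}\,|\psi^{-1}\Psi_0\partial_i(\Phi/\Psi_0)|^2+\mathrm{Av}\,\theta_i^2\le C\theta^2.\tag{S3}$$

By (S2), $\mathrm{Av}\,Q_i\le C$, and every vector function $v$ satisfies

$$\mathbb E\,Q_i|v|^2\le C\|\psi v\|_+^2+2\,\mathbb E|\partial_iv|^2.\tag{S4}$$

## II. The localized Dunkl identity

Fix $a=1/30$, $\ell=\xi^a$ and $R=\xi^{1+a}$. Let $\beta$ be a fixed smooth even probability density, rescaled to have support $[-\ell,\ell]$. Put $\zeta(x)=\operatorname{sgn}x-2\int_0^x\beta$. Write $\beta_{im}=\beta(x_i-x_m)$ and likewise $\zeta_{im}$, and put $c_{im}=c+\lambda\sigma_i\sigma_m$. Define

$$D_i=\partial_i\Psi-\frac12\sum_{m\ne i}\zeta_{im}c_{im}P_{im}\Psi .$$

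**Lemma 2.** *The function $D_i$ lies in $H^1$, and in the sense of forms*

$$\Omega D_i=-2\sum_{m\ne i}c_{im}\big[\beta_{im}(\partial_i-\partial_m)+\beta'_{im}\big]P_{im}\Psi-\frac12\sum_{m\ne i}\zeta_{im}c_{im}[V,P_{im}]\Psi.\tag{S5}$$

*For $K_i=\varphi(x_i/\xi)$ and $K_{ij}=K_i\,\varphi(x_j/R)$ with $\varphi\in C_c^\infty$,*

$$\sum_i\|K_iD_i\|_+^2\lesssim\xi\ell^2,\qquad\sum_{i,j}\|K_{ij}D_i\|_+^2\lesssim\xi R\ell^2.\tag{S6}$$

*Proof.* Let $J$ be the sum of pair functions with $\partial_iJ=\frac12\sum_m\zeta_{im}c_{im}$. Then $e^{-J}\Psi$ solves an elliptic equation with bounded lower-order coefficients, so it lies in $H^2$. Moreover,

$$D_i=e^J\partial_i(e^{-J}\Psi)+\sum_m\zeta_{im}c_{im}\Pi_{im}\Psi .$$

This lies in $H^1$, because $\Pi_{im}\Psi$ vanishes where $\zeta_{im}$ jumps.

Consider a single collision $x=x_i-x_m=0$. Split $\Psi$ into parts $\Psi_\pm$ that are even and odd in $x$. By Bose symmetry, $P_{im}\Psi_\pm=\pm\Psi_\pm$.

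- The function $(\partial_x-\frac12c_{im}\operatorname{sgn}x)\Psi_+$ is odd and vanishes at $0$.
- The function $(\partial_x+\frac12c_{im}\operatorname{sgn}x)\Psi_-$ is even. Its derivative at $0^+$ is $c_{im}/2$ times its value, because $\partial_x^2\Psi_-=0$ there.

Both functions therefore obey the contact condition, as do tangential derivatives of $\Psi$. What remains is the commutator of the kinetic energy with the smooth part of $\zeta$, and that of $V$ with $P_{im}$. This gives (S5). Multiple collisions have codimension two, so they do not affect an identity of $H^1$ forms.

For (S6), apply (S1) to $U=KD_i$. After division by $\psi$, both $D_i$ and the first sum in (S5) have rms $\lesssim\ell$.

For the second sum, put $\mathcal M=\sum_me^{-|x_m-x_i|/\ell}$ and $\varphi_m^2=e^{-|x_m-x_i|/\ell}/\mathcal M$, with $m=i$ included. Then $\sum_m\varphi_m^2=1$ and $|\nabla\varphi_m|\le C\varphi_m$, so $\sum_m\|\varphi_mU\|_+^2\le C\|U\|_+^2$. By (S2), this sum contributes at most

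$$C\lambda\|U\|_+\Big(\mathbb E\,K^2\mathcal M^4\sum_m\varphi_m^2\delta_m\Big)^{1/2}.$$

Since $\mathcal M\lesssim\ell$ and $\lambda\ell^2\le1$, absorbing $\|U\|_+$ and summing over labels gives (S6). ∎

Apply the same local computation to $\Psi_0$ on $\mathbb R^N$. It shows that the continuous functions

$$h_i=\sum_{m\ne i}\Big(\Big\lfloor\frac{x_i-x_m}L\Big\rfloor+\frac12\Big)-\frac1c\,\partial_i\ln\Psi_0$$

satisfy $\nabla\cdot(\Psi_0^2\nabla h_i)=0$. The difference $h_j-h_i$ equals $0$ at $x_j=x_i$ and $N$ at $x_j=x_i+L$, and it is periodic along the strip between these planes. By the maximum principle it is nonnegative in that strip. For neighbouring particles $x_i<x_j$, this says

$$(\partial_j-\partial_i)\ln\Psi_0\le c.\tag{S7}$$

*Proof of Eq. (4).* In the winding-number definition, $1-4\rho_D/\rho$ is the imaginary-time diffusion constant of $\sum_i\sigma_ix_i$ divided by its free value. At $\lambda=0$, the function $h=\sum_i\sigma_ih_i$ is harmonic and differs from $\sum_i\sigma_ix_i$ by a periodic function. The martingale argument of Ref. [17] gives the ratio as

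$$N^{-1}\mathbb E|\nabla h|^2=N^{-1}\sum_{i,j}\sigma_i\sigma_j\,\mathbb E\,\partial_jh_i=\frac N{N-1}\,\mathbb E\,\partial_1h_1 .$$

Here we used orthogonality of $\nabla h$ to periodic gradients, and $\sum_j\partial_jh_i=0$. Integration by parts and the virial theorem give $c\,\mathbb E\,\partial_1h_1=\mathbb E(c\delta_1+2w_1^2)=p_N$. ∎

## III. Exchange of colours

Put $\pi_{ml}=|\Pi_{ml}u|+|\Pi_{ml}\tilde u|$. Let $\pi_i(r)$ be its maximum over pairs within distance $r$ of $x_i$.

**Lemma 3.** *For $1\le r\le\xi^{3/2}$, $\ \mathrm{Av}\,[Q_i\,\pi_i(r)^2]\lesssim r^2\theta^2$.*

*Proof.* Move two neighbours symmetrically from contact to distance $d$. By (S7), $\partial_d\ln\Psi_0^2\le c$. Any vector function $U$ therefore obeys

$$|U(d)|^2\le2e^{cd}\Big(|U(0)|^2+d\int_0^d\Psi_0^2\,|\partial_d(U/\Psi_0)|^2\Big).\tag{S8}$$

Take $U=\Pi_{ij}\Phi$ or $\Pi_{ij}\Psi$, both of which vanish at contact. Integrate over gaps with $e^{d/2}\le2\xi^\eta$. By (S3), $\pi_{ij}$ has rms $\lesssim\theta$ for neighbours.

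Any $\pi_{ml}$ is at most twice the sum of its values over the neighbouring pairs between $m$ and $l$. This proves the claim without the weight $Q_i$.

To insert the weight, let $U=K(x)\Pi_{ml}\Phi$. By (S2),

$$|\Omega(KU,\Pi_{ml}\Phi)|=|\langle KU,\Omega\Phi+[V,\Pi_{ml}]\Phi\rangle|\le C\lambda\|U\|_+\|K\Psi\|_+ .$$

Equations (S1) and (S4) now give

$$\mathbb E\,Q_iK^2\pi_{ml}^2\le C\,\mathbb E\big[(K^2+|\nabla K|^2)(\pi_{ml}^2+\lambda^2+\theta_i^2)\big].$$

Choose $K$ to be a smooth cutoff to $x_i\in I$, $|x_m-x_i|\le r$ and $|x_l-x_m|\le\ln\xi$. The sum over $i,m,l$ is then $\lesssim\xi r\theta^2$. Summing along neighbouring pairs again, with Cauchy-Schwarz, gives the claim. ∎

Define the contact average $\langle\cdot\rangle_{\rm c}=N^{-1}\mathbb E\sum_{i\ne j}\delta_{ij}(\cdot)$. Its total mass is bounded. Within it, number the colliding particles $1,2$ and those to their right $3,4,\dots$ Put $S_r=\sigma_1+\dots+\sigma_r$.

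**Lemma 4.** *We have $\theta\lesssim\xi^{-3/2}$, and $\langle S_r^2\rangle_{\rm c}\lesssim r$ for $r\le\xi$. For $\phi\in C_c^\infty$ and $1\le r\le R$,*

$$\mathbb E\,\sigma[\phi(\cdot/r)]^2\lesssim r+r^2/\xi.\tag{S9}$$

*Proof.* Put $\Gamma_r=\langle S_r^2-r\rangle_{\rm c}/[r(r-1)]$, so that $\Gamma_r\ge-C/r$. The trial state $\Psi_0$ gives $E\le E_0$, because $\sum_{i\ne j}\sigma_i\sigma_j=-N$. Hence

$$0\le\theta^2-\xi^{-3}\le-\lambda\Gamma_2 .$$

For $r\ge3$, direct algebra gives

$$\Gamma_{r-1}-\Gamma_r=\frac{2}{r(r-1)(r-2)}\sum_{m<r}\langle(\sigma_m-\sigma_r)S_r\rangle_{\rm c}.$$

Exchanging $m$ and $r$ preserves $S_r$ and reverses $\sigma_m-\sigma_r$. Therefore $|(u,(\sigma_m-\sigma_r)S_ru)|\le4|\Pi_{mr}u|\,|S_ru|$.

Let $\Gamma_*=\max_{2\le r\le r_0}|\Gamma_r|$, where $r_0\le\xi$. Lemma 3 gives $\Gamma_{r-1}-\Gamma_r\lesssim\theta(r^{-1/2}+\Gamma_*^{1/2})$. Since $\Gamma_2\le0$ and $\Gamma_{r_0}\ge-C/r_0$, summation yields

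$$\Gamma_*\lesssim r_0^{-1}+\theta r_0^{1/2}+\theta r_0\Gamma_*^{1/2},\qquad\text{hence}\qquad\Gamma_*\lesssim r_0^{-1}+\theta^2r_0^2 .$$

Insert this in $\theta^2\le\xi^{-3}+\lambda\Gamma_*$ with $r_0=\lfloor\xi^{1-\eta}\rfloor$. The last term can be absorbed, and $\eta$ is arbitrary, so $\theta^2\lesssim\xi^{-3}$. Taking $r_0=\lfloor\xi\rfloor$ then bounds $\langle S_r^2\rangle_{\rm c}$.

Let $S_{i,r}$ be the sum of $r$ consecutive colours starting from particle $i$. Equation (S8) with $U=S_{i,r}\Psi$ gives $\mathrm{Av}\,S_{i,r}^2\lesssim r+r^2\theta^2\lesssim r$ for $r\le\xi$. The dyadic Rademacher-Menshov decomposition gives the same bound for $\max_{k\le r}S_{i,k}^2$.

An interval of length $r\le\xi$ holds $\lesssim r$ particles, and the first lies within $\ln\xi$ of its left end. Its total colour thus has mean square $\lesssim r$. Superposing intervals gives (S9). ∎

## IV. Local equilibrium

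To the observables $o_i=1,\ \delta_i,\ w_i^2$ assign the LL values $\bar o=1,\ e',\ e-ce'$, respectively.

**Lemma 5.** *Let $B$ be an interval of length $1\le r\le\xi^2$. Let $z(x)$ satisfy $|z|\le1$ and be $H^1$ in the coordinates lying in $B$; it may jump when a particle leaves $B$. Then*

$$\Big|\mathbb E\,z\Big(\sum_{x_i\in B}o_i-r\bar o\Big)\Big|\le Cr(\alpha+\alpha^2),\qquad\alpha^2=r^{-2/3}+\frac1r\,\mathbb E\sum_{x_i\in B}|\partial_iz|^2 .$$

*Proof.* We use Robinson's construction [19]. Reflect a $k$-particle Neumann state across both ends of $B$. Cut it off over a length $d$ by a function whose squares at mirror points add to one. The result is a Dirichlet state in length $r+2d$, with energy larger by at most $Ck/d^2$.

A Dirichlet box has grand-canonical energy at least $-p$ times its length, since such boxes can be placed side by side. With $d=r^{1/3}/2$, we obtain the form inequality

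$$\mathcal K_{c,\mu}=\sum_{x_i\in B}(-\partial_i^2+c\,\delta_i-\mu)+r\,p(\mu,c)+Cr^{1/3}\ge0 ,$$

with Neumann conditions. It holds uniformly in a neighbourhood of the values $(c,\mu)$ belonging to density one.

At those values, translation invariance gives $\mathcal K[\psi]\le Cr^{1/3}+r\theta^2\le C'r^{1/3}$. Put $\psi_\pm=\frac12\sqrt{2\pm z}\,\psi$. Localization and positivity give $0\le\mathcal K[\psi_\pm]\le Cr\alpha^2$.

Now shift $c$ or $\mu$ by $\pm\min(\alpha,\alpha_0)$, where $\alpha_0$ is a small constant. Use positivity and Taylor's formula, with $\partial_\mu p=1$ and $\partial_cp=-e'$. The particle number and the contact in $\psi_\pm$ then equal $r\bar o\|\psi_\pm\|^2+O(r(\alpha+\alpha^2))$.

The same statement for the kinetic energy follows from the bound on $\mathcal K[\psi_\pm]$ and $\mu-p=e$. Subtracting the results for the two signs proves the lemma. ∎

Take $z=\operatorname{sgn}(N_B-r)$, where $N_B$ counts the particles in $B$. This gives $\mathbb E|N_B-r|\le Cr^{2/3}$. Since $N_B\lesssim r$ in good configurations, superposing intervals gives

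$$\mathbb E\Big(r^{-1}n[\phi(\cdot/r)]-\int\phi\Big)^2\lesssim r^{-1/3}.\tag{S10}$$

From now on $f=\phi(\cdot/\xi)$, with $\phi\in C_c^\infty$ real and fixed. Let $\kappa$ be a fixed smooth probability density, rescaled to have support $[R,2R]$. This support is far from that of $f$. Define

$$\tau_i^0=\sigma_i,\qquad\tau_{ij}=(\sigma_i-\sigma_j)P_{ij},\qquad\tau_i^1=\sum_{j\ne i}\kappa_j\tau_{ij},\qquad z_i^s=(\tilde u,\tau_i^su).$$

The operator $\tau_i^1$ measures the relative phase at $x_i$ against the distant reference region. Note that $(\tau_i^s)^*=(-1)^s\tau_i^s$.

By (S9), $\sigma[\kappa]$ and $\sigma[f]/\xi$ have mean square $\lesssim\xi^{-1}$. By (S10), $n[\kappa]-1$ and $(n[f]-\int f)/\xi$ have mean square $\lesssim\xi^{-1/3}$. All four functions have squared gradient $\lesssim\xi^{-3}$. By (S1) and (S4), the same bounds therefore hold in $\mathrm{Av}$ with the weight $Q_i$.

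Both $\tau_{ij}$ and $\sigma_i-\sigma_j$ are odd under exchange, so their matrix elements between $\tilde u$ and $u$ are at most $C\pi_{ij}$. Also, $n[\kappa]\sigma_i=\sum_j\kappa_j(\sigma_i-\sigma_j)+\sigma[\kappa]$, and $1/n[\kappa]\lesssim1$ in good configurations. Lemma 3 thus gives, for $v=u,\tilde u$,

$$\mathrm{Av}\,Q_i(z_i^s)^2\lesssim\xi^{-1+2a},\qquad\mathrm{Av}\,|(\tau_i^s-\sigma_i)v|^2\lesssim\xi^{-1/3}.\tag{S11}$$

**Lemma 6.** *For $s=0,1$, $\ \mathbb E\sum_if_i(o_i-\bar o)z_i^s\lesssim\xi^{1/2-a}$.*

*Proof.* Cover the support of $f$ by blocks $B$ of length $\xi^{1/2}$. In each block, replace $f_i$ by its value at the centre. Replace $z_i^s$ by $z_m^s$, where $m$ is the first particle to the right of $B$. Since $\tau_m^s=P_{im}\tau_i^sP_{im}$, Lemma 3 and (S11) bound the total error by $\lesssim\xi^a$.

Next truncate $z_m^s$ at $\pm t$, where $t=\xi^{-1/2+3a}$. The change is at most $(z_m^s)^2/t$, so it costs $\lesssim\xi^{1/2-a}$.

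Apply Lemma 5 to the truncated function divided by $t$. Its derivatives inside $B$ are $\lesssim\theta_i/t$, so the block average of $\alpha^2$ is $\lesssim\xi^{-1/3}$. The remaining sum is $\lesssim\xi\,t\,\xi^{-1/6}=\xi^{1/2-2a}$. ∎

## V. Equations of motion

Define

$$B_s(f)=\Big\langle\Phi,\sum_if_i\tau_i^s\Psi\Big\rangle,\qquad A_s(f)=\mathbb E\sum_if_i\big[(\partial_i\tilde u,\sigma_iu)+(-1)^s(\tilde u,\sigma_i\partial_iu)\big].$$

Let $\dot B_s$ denote $B_s$ with $\Phi$ replaced by $\Omega\Phi$. Put $b=a/7$.

**Proposition 7.** *For $s=0,1$,*

$$A_s(f)=-ZB_s(f')+O(\xi^{-1/2-b}).\tag{S12}$$

*Moreover, $\dot B_0(f)=A_1(f')$. If $\int f=0$, then*

$$\dot B_1(f)=A_0(f')+4\lambda e'B_0(f)+O(\xi^{-3/2-b}).\tag{S13}$$

*Proof.* Put $\mathcal J_l(U,M,U')=\langle\partial_lU,MU'\rangle-\langle U,M\partial_lU'\rangle$. For a smooth matrix function $T$, the product rule gives

$$\Omega(U,TU')=\Omega(T^*U,U')+\sum_l\mathcal J_l(U,\partial_lT,U')+\langle U,[V,T]U'\rangle.\tag{S14}$$

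Between $\Phi$ and $\Psi$, the derivative of $\psi$ cancels:

$$\mathcal J_l(\Phi,M,\Psi)=\mathbb E\big[(\partial_l\tilde u,Mu)-(M^*\tilde u,\partial_lu)\big].\tag{S15}$$

To prove (S12), use (S14) with $U=\Phi$, $U'=D_i$ and $T=f_i\tau_i^s$, and sum over $i$. We treat each term in turn.

*(i) The left side and the commutator.* The left side is $\lesssim\lambda\xi\ell$, because $|\Omega\Phi|\le\lambda\psi$.

The commutator occurs only for $s=1$, and $|[V,\tau_{ij}]|\le C\lambda(\delta_i+\delta_j)$. Take $K_{ij}=1$ on the support of $f_i\kappa_j$. By (S2) and (S6), the commutator term is at most

$$C\lambda R^{-1}\sum_{i,j}\|K_{ij}\Psi\|_+\|K_{ij}D_i\|_+\lesssim\lambda\xi\ell=\xi^{-1+a}.$$

*(ii) Derivatives of $\kappa$.* These also occur only for $s=1$. With $U_{ij}=K_{ij}\tau_{ij}^*\Phi$, they give

$$\sum_{i,j}\big[\langle\mathsf d_jU_{ij},f_i\kappa_j'D_i\rangle-\langle f_i\kappa_j'U_{ij},\mathsf d_j(K_iD_i)\rangle\big].$$

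Equation (S2) implies $\Omega[P_{ij}U]\le C(\Omega[U]+\lambda\|U\|^2)$. With (S1), this yields $\sum_{i,j}\Omega[U_{ij}]\lesssim\lambda\xi R$. By Cauchy-Schwarz and (S6), the two sums are

$$\lesssim\ell/R+\xi\ell R^{-3/2}\lesssim\xi^{-1/2-a/2}.$$

*(iii) Derivatives of $f$.* Integration by parts gives

$$\sum_i\big[2\langle\partial_i\Phi,f_i'\tau_i^sD_i\rangle+\langle\Phi,f_i''\tau_i^sD_i\rangle\big].$$

The second sum is $\lesssim\ell/\xi$. In the first, replace $\partial_i\Phi/\psi$ by $w_i\tilde u$, and $D_i/\psi$ by $(w_i-\frac c2\sum_m\zeta_{im})u$. By (S3) and Lemma 3, the errors have rms $\lesssim\ell^2\theta$.

In the $\zeta$ term, use $2\,\mathbb Ew_iY=-\mathbb E\,\partial_iY$ and $\zeta'=2\delta-2\beta$. Derivatives falling on $f_i'z_i^s$ cost $\lesssim\ell/\xi$. Up to errors of that size, the result is

$$\mathbb E\sum_if_i'z_i^s\Big(2w_i^2+c\,\delta_i-c\sum_{m\ne i}\beta_{im}\Big).\tag{S16}$$

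*(iv) The term $\Omega(T^*\Phi,D_i)$.* The second sum in (S5) contributes $\lesssim\lambda\xi\ell$. In the first, write $2\beta_{im}'=(\partial_i-\partial_m)\beta_{im}$, integrate by parts, and relabel the terms containing $\partial_m$. This gives

$$c\sum_i\mathcal J_i(\Phi,M_i,\Psi)+\sum_{i\ne m}\langle\Phi,f_i'\tau_i^s\beta_{im}c_{im}P_{im}\Psi\rangle,$$

where

$$M_i=\sum_{m\ne i}\beta_{im}(f_i\tau_i^s-f_m\tau_m^s)\frac{c_{im}}cP_{im}.$$

The second sum cancels the $\beta$ term in (S16), with error $\lesssim\ell\theta$.

By (S9) and (S10), $\sum_m\beta_{im}\sigma_m$ and $\sum_m\beta_{im}-1$ have rms $\lesssim\ell^{-1/6}$. To apply those bounds, move $x_i$ to the nearest integer, which changes the sums by $\lesssim1/\ell$. Lemma 3 and (S11) then show that

$$M_iu-f_i\sigma_iu\qquad\text{and}\qquad M_i^*\tilde u+(-1)^sf_i\sigma_i\tilde u$$

have rms $\lesssim\ell^{-1/6}$. The sign in the second expression arises because $P_{im}$ reverses $\tau_i^s-\tau_m^s$. By (S15), the first sum equals $cA_s(f)$ with error $\lesssim\xi\theta\ell^{-1/6}\lesssim\xi^{-1/2-a/6}$.

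Collecting (i)-(iv), we obtain

$$cA_s(f)+\mathbb E\sum_if_i'z_i^s(2w_i^2+c\,\delta_i)\lesssim\xi^{-1/2-a/6}.$$

Lemma 6 replaces $2w_i^2+c\delta_i$ by the pressure $2e-ce'=cZ$. This proves (S12).

For the other two equations, use (S14) with $U'=\Psi$ and $T=\sum_if_i\tau_i^s$. For $s=0$ it gives $\dot B_0(f)=A_1(f')$ exactly.

For $s=1$, use (S11) and (S15). The derivatives of $f$ give $A_0(f')$ with error $\lesssim\theta\xi^{-1/6}$. The derivatives of $\kappa$ contribute $\lesssim\theta\xi/R$. Since $(\sigma_i-\sigma_j)^2P_{ij}=2(1-\sigma_i\sigma_j-4\Pi_{ij})$, the commutator equals $4\lambda$ times

$$\mathbb E\sum_{i,j,l\ \rm distinct}f_i\kappa_j(\delta_{il}-\delta_{jl})\big(\tilde u,\sigma_l(1-\sigma_i\sigma_j-4\Pi_{ij})u\big).$$

This sum has three parts.

- *The $\Pi_{ij}$ part.* Its matrix element is at most $4\pi_{ij}^2$. It contributes $\lesssim\xi R^2\theta^2\lesssim\xi^{2a}$.

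- *The cubic part.* It contains a colliding pair multiplied by $\sigma[\kappa]$ or $\sigma[f]$, which refers to distant particles. Replace $\sigma_l$ by the mean of the next $\lceil\xi^{1/2}\rceil$ colours. By Lemma 3 this costs $\lesssim1$. By Lemma 4, that mean has contact mean square $\lesssim\xi^{-1/2}$. Cauchy-Schwarz and the weighted bounds on $\sigma[\kappa]$ and $\sigma[f]$ give a total $\lesssim\xi^{1/4}$.

- *The linear part.* It equals
$$\mathbb E\Big[n[\kappa]\sum_if_i\delta_iz_i^0-n[f]\sum_j\kappa_j\delta_jz_j^0\Big].$$
Replacing $n[\kappa]$ by $1$ and $n[f]$ by $\int f=0$ costs $\lesssim\xi^{1/3+a}$, by (S11) and the weighted density bounds. Lemma 6 then gives $e'B_0(f)$ with error $\lesssim\xi^{1/2-a}$.

This proves (S13). ∎

## VI. Spin dynamic structure factor

We now prove the theorem. Define

$$X(\phi)=\xi^{-1/2}\sigma[f],\qquad Y(\phi)=\xi^{-1/2}\Psi^{-1}\sum_if_i\tau_i^1\Psi .$$

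Put $\phi_1=-Z\phi''$ and $\phi_2=-Z\phi_1''+4e'\phi_1$, so that $\hat\phi_2=\varpi_k^2\hat\phi$. Proposition 7 gives, for every test state,

$$\begin{aligned}\mathbb E[X(\phi)\mathsf LG]&=\mathbb E[Y(\phi_1)G]+O(\xi^{-b}),\\ \mathbb E[Y(\phi_1)\mathsf LG]&=\mathbb E[X(\phi_2)G]+O(\xi^{-b}).\end{aligned}\tag{S17}$$

Let $\bar X$ be $X=X(\phi)$ truncated at $\pm\xi^{b/2}$. By (S9), the event $|X|>\xi^{b/2}-1$ has probability $\lesssim\xi^{-b}$. Since $\xi^2|\nabla X|^2\lesssim1$, we have

$$\mathbb E[(X-\bar X)\mathsf L(X-\bar X)]\to0,\qquad\mathbb E[X\mathsf LX]=\int\phi'^2.\tag{S18}$$

The operator $T=\xi^{-1/2}\sum_i\phi_1(x_i/\xi)\tau_i^1$ is antisymmetric. Hence $\mathbb E[Y(\phi_1)\bar X]=\frac12\langle\Psi,[\bar X,T]\Psi\rangle$.

On the support of $\kappa_j$, the exchange $P_{ij}$ lowers $X$ by $\xi^{-1/2}f_i(\sigma_i-\sigma_j)$. Truncation can only shrink this change, and it does so only on the rare event above. Thus

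$$\mathbb E[Y(\phi_1)\bar X]=\frac1\xi\sum_{i,j}\big\langle\Psi,(\phi\phi_1)(x_i/\xi)\,\kappa_j(1-\sigma_i\sigma_j-4\Pi_{ij})\Psi\big\rangle+o(1).$$

By Lemma 3, (S9) and (S10), this tends to $\int\phi\phi_1=Z\int\phi'^2$.

For fixed $\nu>0$, write $\bar X=G_1+\mathsf LG_2$, where

$$G_1=\frac{\nu^2+2\nu\mathsf L}{(\nu+\mathsf L)^2}\bar X,\qquad G_2=\frac{\mathsf L}{(\nu+\mathsf L)^2}\bar X .$$

The resolvent $\nu(\nu+\mathsf L)^{-1}$ contracts the supremum norm. Both $G_1$ and $G_2$ therefore define test states after division by $C_\nu\xi^{b/2}$. Equation (S17) gives

$$\mathbb E[X(\phi)\mathsf LG_1]+\mathbb E[X(\phi_2)G_2]\to Z\int\phi'^2 .$$

Each term contains $\mathsf L$ times a bounded function of $\mathsf L$. By (S18), we may therefore replace $\bar X$ by $X$. With $k=q\xi$ and $\omega$ measured in units of $\lambda$, the spectral theorem yields

$$\frac\xi L\sum_{q\ne0}k^2|\hat\phi(k)|^2\int\Big[1-\frac{\omega^2-\varpi_k^2}{(\nu+\omega)^2}\Big]\mathsf m_q(d\omega)\longrightarrow Z\int\frac{dk}{2\pi}\,k^2|\hat\phi(k)|^2.\tag{S19}$$

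Take any sequence with $\xi\to\infty$ and $N$ as large as required in Sec. I. Along a subsequence, the measures in the theorem converge vaguely to $dk\,\bar{\mathsf m}_k(d\omega)$. Here the $\bar{\mathsf m}_k=\bar{\mathsf m}_{-k}$ are probability measures on $[0,\infty]$.

Polarize (S19) using translates of $\phi$. By uniqueness of the Fourier transform, for almost every $k$ and all $\nu>0$,

$$\int_{[0,\infty]}\frac{\omega^2-\varpi_k^2}{(\nu+\omega)^2}\,\bar{\mathsf m}_k(d\omega)=1-Z .$$

Letting $\nu\to\infty$ gives $\bar{\mathsf m}_k(\{\infty\})=1-Z$. The integral over finite $\omega$ therefore vanishes for every $\nu$.

Differentiating at $\nu=1$ shows that the finite signed measure $(\omega^2-\varpi_k^2)(1+\omega)^{-2}\bar{\mathsf m}_k$ on $[0,\infty)$ has zero moments in the variable $(1+\omega)^{-1}$. It is therefore zero, and

$$\bar{\mathsf m}_k=Z\,\delta_{\varpi_k}+(1-Z)\,\delta_\infty .$$

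Every subsequential limit is the same, which proves the theorem. ∎
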